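# Uniform Chernoff bounds with the exact Cramér term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahmani asked how much must be added to the Chernoff bound of each function to make it hold simultaneously over a class. We show that an averaged Rademacher complexity and a small radius term suffice. For every $[0,1]$-valued class, we determine the best distribution-free remainder up to universal factors and an additive $O(n^{-1/2})$: it is the Rademacher complexity. This gives a Sanov inequality with no prefactor. We also strengthen Bahmani's chaining bound. For Gaussian processes, the new chaining remainder is optimal at every index simultaneously.

## 1. The problem and earlier results

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and empirical measure $P_n$. Write $\nu f=\int f\,d\nu$ and
$$\Lambda(f)=\log Pe^{f},\qquad T_s(f)=\inf_{\lambda>0}\frac{s+\Lambda(\lambda f)}{\lambda}.$$
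Functions need not be centered, and $T_s(f)=Pf+T_s(f-Pf)$. Chernoff's bound is $\mathbb P(P_nf>T_{r/n}(f))\le e^{-r}$. The problem posed in [Ba] is to bound the *excess* $\sup_{f\in\mathcal F}(P_nf-T_{r/n}(f))$ at comparable confidence. Throughout, $C$ denotes a universal constant that may vary.

**Bahmani's theorem** [Ba, Theorem 1]. Let $\mathcal F\ni0$ be a finite centered class with exponential moments, and put $\bar T_s(f)=\max\{T_s(f),T_s(-f)\}$. Suppose $A:\mathcal F\to\mathcal F$ takes at most $e^k$ values and does not increase $\bar T_{(r+k)/n}$. Let $\mathcal A=\{f-A[f]:f\in\mathcal F\}$. With probability at least $1-2e^{-r}$, for all $f\in\mathcal F$,
$$P_nf\le \bar T_{(r+k)/n}(f)+2\gamma(\mathcal A)+\min\Big\{2\bar T_{(2r+1)/n}(f-A[f]),\ \max_{a\in\mathcal A}\bar T_{(2r+1)/n}(a)\Big\}.\tag{1}$$
Here
$$\gamma(\mathcal A)=\inf_{(\mathcal A_\ell)}\max_{a\in\mathcal A}\sum_{\ell\ge\ell_0}\min_{a'\in\mathcal A_\ell}\bar T_{s_\ell/n}(a-a'),$$
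where $\ell_0=\lfloor\log_2(r/3)\rfloor$, $s_\ell=r+(r+1)2^{\ell-\ell_0}$, and the infimum is over admissible sequences, with $|\mathcal A_\ell|\le2^{2^\ell}$.

Thus (1) either inflates the confidence parameter or pays a full deviation at level $r$. Its chaining term can also be far larger than the process itself.

**Other results.**

* Xu [X] proved pointwise majorizing-measure bounds for Gaussian processes. Hu and Simchi-Levi [HS] removed their peeling logarithms and treated mixed tails. For an anchored subgaussian process with metric $|f-g|$ and any prior $\mu$, they obtain the simultaneous bound
$$C\big(I_\mu(f)+|f|\sqrt{1+r}\big),\qquad I_\mu(f)=\int_0^{4|f|}\sqrt{\log\frac1{\mu(B(f,t))}}\,dt,\tag{2}$$
with probability at least $1-e^{-r}$. The confidence term loses a constant factor, as it does under subgaussian comparison [vH].
* For bounded classes, Bousquet's inequality [Bo] and its localizations [BBM, GK] have Rademacher-type complexity terms. Their confidence terms are of Bernstein or Bennett type, rather than $T_{r/n}(f)$. Talagrand [T1] obtains sharp exponents with polynomial prefactors under polynomial covering assumptions.
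* The inequality $\log\mathbb E\exp\sup_t(\langle t,Y\rangle-\log\mathbb Ee^{\langle t,Y\rangle})\le C\,\mathbb E\sup_t\langle t,Y\rangle$ is known for standard Gaussian $Y$ [V] and for $Y$ uniform on the discrete cube [Au]. These are the closest precedents for Theorem 1(a).
* Sanov's upper bound holds without a prefactor for convex sets [Cs]. For general sets, the standard finite-sample bounds pay a covering number [BGV].

## 2. New results

### A Rademacher remainder

For a finite class $\mathcal F$ and $1\le j\le n$, define
$$\hat R_j=\frac1j\,\mathbb E_{I,\varepsilon}\max_{f\in\mathcal F}\sum_{i\in I}\varepsilon_if(X_i),\qquad W_n=\frac1n\Big(2\hat R_1+4\sum_{1\le j\le n/2}\hat R_j\Big).$$
Here $I$ is a uniform $j$-subset of $\{1,\dots,n\}$ and the $\varepsilon_i$ are independent uniform signs. Thus $\hat R_n$ is the empirical Rademacher complexity. Let $\mathfrak R_n(\mathcal F)$ be its supremum over all samples of size $n$.

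**Theorem 1.** Let $\mathcal F\subset L^1(P)$ be finite, and suppose each $f\in\mathcal F$ has $\Lambda(\lambda f)<\infty$ for some $\lambda>0$.

(a) For every $\lambda>0$,
$$\mathbb E\exp\Big(n\max_{f\in\mathcal F}\big[\lambda P_nf-\Lambda(\lambda f)\big]-n\lambda W_n\Big)\le1.$$

(b) Let $r>0$ and $\rho=\max_fT_{r/n}(f-Pf)$. With probability at least $1-e^{-r}$, for all $f\in\mathcal F$,
$$P_nf\le T_{r/n}(f)+W_n+\rho\,\min\Big\{1,\frac{1+\log(1+r)}r\Big\}.$$
Moreover, $W_n\le\min\{10\,\mathfrak R_n(\mathcal F),\ (6+4\log n)\hat R_n\}$.

(c) If the functions take values in $[0,1]$, then with probability at least $1-e^{-r}$,
$$\boxed{\,P_nf\le T_{r/n}(f)+10\,\mathfrak R_n(\mathcal F)+\frac2{\sqrt n}\quad\text{for all }f\in\mathcal F.\,}\tag{3}$$

The leading term is exactly the one-sided Chernoff bound of $f$. There is no deflation map or chaining functional, and the radius is multiplied by $O(\log r/r)$ for large $r$. In (3), the remainder depends on neither $r$ nor $P$. For a class of sets of VC dimension $d\ge1$, it is at most $C\sqrt{d/n}$.

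Parts (b) and (c) extend to countable classes by exhaustion, because the remainders increase with the class.

**Theorem 2 (optimality).**

(a) Let $\mathcal F$ be any countable $[0,1]$-valued class. Let $\mathcal E_n(\mathcal F)$ be the infimum of all $\epsilon\ge0$ such that
$$\mathbb P\big(\exists f\in\mathcal F:\ P_nf>T_{r/n}(f)+\epsilon\big)\le e^{-r}\quad\text{for all $P$ and all $r>0$}.$$
Then
$$\frac2e\,\mathfrak R_n(\mathcal F)-\frac3{\sqrt n}\le\mathcal E_n(\mathcal F)\le10\,\mathfrak R_n(\mathcal F)+\frac2{\sqrt n}.$$

(b) The factor $\log n$ in front of $\hat R_n$ is necessary. For each $n=4^J$, $J\ge1$, there are a finite $[0,1]$-valued class, a law $P$ and $r>0$ such that, with probability greater than $2e^{-r}$,
$$\hat R_n\le\frac3{\sqrt n}\qquad\text{and}\qquad\max_f\big(P_nf-T_{r/n}(f)\big)\ge\frac{\log n}{2\sqrt n}.$$

**Corollary 3 (Sanov's bound without a prefactor).** Let $\mathcal F$ be countable, $[0,1]$-valued and closed under $f\mapsto1-f$. Put $\epsilon_n=10\mathfrak R_n(\mathcal F)+2/\sqrt n$. With probability at least $1-e^{-r}$, there is a law $Q$ with
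$$\mathrm{KL}(Q\|P)\le r/n\qquad\text{and}\qquad\sup_{f\in\mathcal F}|P_nf-Qf|\le\epsilon_n.$$
Consequently, for every event $\{P_n\in\Gamma\}$,
$$\mathbb P(P_n\in\Gamma)\le\exp\Big(-n\inf_{Q\in\Gamma^{\epsilon_n}}\mathrm{KL}(Q\|P)\Big),$$
where $\Gamma^{\epsilon}$ is the closed $\epsilon$-neighborhood of $\Gamma$ for the distance $\sup_f|Qf-Q'f|$.

### A deterministic, pointwise remainder

The remainder in Theorem 1(b) is random and common to all $f$. The next result gives deterministic, pointwise remainders and contains the chaining argument behind (1).

Let $Z$ be a random linear functional on a finite-dimensional space $V$. Let $(\tau_k)_{k\ge0}$ be finite sublinear functions on $V$, nondecreasing in $k$, such that
$$\mathbb P\big(Z(g)>\tau_k(g)\big)\le\delta e^{-k}\qquad(g\in V,\ k\ge0).\tag{4}$$
We use two cases. Write $\Psi(u)=\mathbb P(N(0,1)>u)$.

* **Cramér case.** Here $V$ consists of functions with exponential moments near zero, $Z=P_n$, $\tau_k=T_{(r+k)/n}$ and $\delta=e^{-r}$. Sublinearity follows from the convexity of $\Lambda$.
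* **Euclidean case.** Here $V=\mathbb R^d$ and $\tau_k(g)=\sqrt{u^2+2k}\,|g|$, with $u>0$. For standard Gaussian $Z$, (4) holds with $\delta=\Psi(u)$. If only $\mathbb Ee^{Z(g)}\le e^{|g|^2/2}$ for all $g$, it holds with $\delta=e^{-u^2/2}$.

A *code* is a finite family of edges $g\to f$ in $V$, each carrying a length $k\ge0$ and a damping factor $a\in[0,1]$. The *cost* of an edge is
$$c=\tau_k(f-ag)+a\tau_0(g)-\tau_0(f).$$
The *mass* of the code is $\kappa=\sum e^{-k}$, summed over the distinct pairs $(f-ag,k)$. Let $\omega_k(g,f)$ be the cost for the best choice of $a$.

**Theorem 4 (damped chaining).** With probability at least $1-\kappa\delta$, every path in the code from $0$ to a point $f$, with edge costs $c_1,\dots,c_m$, satisfies
$$Z(f)\le\tau_0(f)+c_1+\dots+c_m.\tag{5}$$
The optimal costs obey the following bounds, where $v=f-g$ and $h_t=g+tv$.

(a) In the Euclidean case, $\omega_k(g,f)\le\sqrt{2k}\,|v|$ for every $u$.

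(b) In the Cramér case, suppose that for each $t\in(0,1)$ there is a tilted law $dQ_t\propto e^{\lambda_th_t}dP$ with $\lambda_t>0$ and $\mathrm{KL}(Q_t\|P)=r/n$. Then
$$\omega_k(g,f)\le\sup_{0<t<1}T^{Q_t}_{k/n}(v-Q_tv),$$
where $T^Q$ denotes $T$ computed under $Q$.

With $a=1$ on every edge, (5) telescopes to the ordinary chaining sum $\sum_j\tau_{k_j}(f_j-f_{j-1})$. The proof of (1) estimates exactly such a sum. The gain from damping is that an increment is charged at level $k$ instead of $r+k$. The same framework covers [Ba, Theorem 2], since the quantile functionals used there satisfy (4).

**Theorem 5 (pointwise optimality for Gaussian processes).** Let $\mathcal F$ be a finite set of unit vectors, $G$ a standard Gaussian vector, and $u\ge1$. Let $b:\mathcal F\to\mathbb R$ be any function with
$$\mathbb P\big(\exists f\in\mathcal F:\ \langle f,G\rangle>b(f)\big)\le\Psi(u).$$
Then $b\ge u$, and there is a single code of mass at most $1$ in which every $f\in\mathcal F$ is reached from $0$ at total cost at most
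$$C\big(b(f)-u+1/u\big).$$

Unit length is only a normalization. Thus (5) matches the excess of every valid simultaneous bound, at every index and at the same confidence, up to a universal factor and $O(1/u)$.

**Corollary 6.** Suppose $\mathbb Ee^{\langle g,Y\rangle}\le e^{|g|^2/2}$ for all $g\in\mathbb R^d$. Let $\mathcal F\subset\mathbb R^d$ be finite, and suppose $\mathbb P(\forall f\in\mathcal F:\langle f,G\rangle\le b(f))\ge1/2$. Then, with probability at least $1-e^{-r}$,
$$\langle f,Y\rangle\le\sqrt{2r}\,|f|+C\big(b(f)+|f|\big)\quad\text{for all }f\in\mathcal F.$$

By (2), one may take $b(f)=C(I_\mu(f)+|f|)$. For linear subgaussian processes, this replaces the confidence term of [HS] by the sharp $\sqrt{2r}\,|f|$. The hypothesis on $Y$ is preserved under normalized i.i.d. sums, so the corollary applies to empirical processes.

## 3. Proof of Theorem 1 and Corollary 3

We reveal the sample in random order and bet on the function that is currently best. Such running likelihood ratios are classical (see [WRB]). Converting regret bounds into tail bounds is also a known method [RS]. Here, averaging over the order lets us use ordinary Rademacher complexity instead of sequential complexity.

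**Part (a).** By homogeneity take $\lambda=1$. Discard the functions with $\Lambda(f)=\infty$, which does not increase $W_n$. If none remain, there is nothing to prove. Define the convex function
$$L(\nu)=\max_f\,[\nu f-\Lambda(f)].$$

Fix the sample and let $\sigma$ be a uniform permutation. Let $H_i$ be the empirical measure of $X_{\sigma(1)},\dots,X_{\sigma(i)}$, with $H_0=0$. Let $H_i'$ be the empirical measure of the remaining points. Let $f_i$ attain $L(H_i)$, with ties broken by a fixed rule, and put
$$\xi_i=f_i(X_{\sigma(i+1)})-\Lambda(f_i),\qquad0\le i<n.$$

Given $\sigma(1),\dots,\sigma(i)$, the next point has law $H_i'$. For $1\le i<n$, we therefore have
$$\mathbb E_\sigma\xi_i=\mathbb E_\sigma\big[L(H_i)-(H_i-H_i')f_i\big]\ge L(P_n)-\Delta_i,\qquad\Delta_i:=\mathbb E_\sigma\max_f(H_i-H_i')f.$$
We used Jensen's inequality and $\mathbb E_\sigma H_i=P_n$. Since $f_0$ minimizes $\Lambda$, we also have $\mathbb E_\sigma\xi_0\ge L(P_n)-\Delta_0$, where
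$$\Delta_0:=\max_fP_nf-\min_fP_nf\le2\hat R_1.$$

For $i\ge1$, let $j=\min(i,n-i)$. Choose $j$ distinct random indices $I_1,\dots,I_j$ from the first block and $I_1',\dots,I_j'$ from the second. Jensen's inequality gives
$$\Delta_i\le\frac1j\,\mathbb E\max_f\sum_{l=1}^j\big(f(X_{I_l})-f(X_{I'_l})\big).$$
The $2j$ indices form a uniform tuple of distinct indices, so swapping $I_l$ with $I'_l$ preserves their law. We may therefore insert independent signs in the sum. Splitting the maximum gives $\Delta_i\le2\hat R_j$. Hence $\sum_{i<n}\Delta_i\le nW_n$, and
$$\exp\big(nL(P_n)-nW_n\big)\le\exp\Big(\mathbb E_\sigma\sum_i\xi_i\Big)\le\mathbb E_\sigma\exp\Big(\sum_i\xi_i\Big).$$

Now integrate over the sample. For fixed $\sigma$, the function $f_i$ depends only on the first $i$ revealed points, so $e^{\xi_i}$ has conditional mean $1$. The right side therefore has expectation $1$.

**The tail bound in (b).** Put $s=r/n$ and $\psi_f(\theta)=\theta s+\theta\Lambda(f/\theta)$, so that $T_s(f)=\inf_{\theta>0}\psi_f(\theta)$. The function $\theta\mapsto\theta\Lambda(f/\theta)$ is nonincreasing and at least $Pf$.

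Fix $\rho'>\rho$. The infimum can then be restricted to $\theta\le\rho'/s$. For an integer $m\ge1$, let $\theta_j=j\rho'/(ms)$, $1\le j\le m$. Rounding $\theta$ upward gives
$$\min_j\psi_f(\theta_j)\le T_s(f)+\rho'/m.$$
Apply (a) with $\lambda=1/\theta_j$, then Markov's inequality and a union bound. With probability at least $1-e^{-r}$, for all $f$ and $j$,
$$P_nf\le\psi_f(\theta_j)+W_n+\frac{\theta_j\log m}n\le\psi_f(\theta_j)+W_n+\frac{\rho'\log m}r.$$
Choose the better of $m=1$ and $m=\lceil r\rceil$, and let $\rho'\downarrow\rho$.

**The bounds on $W_n$.** Integrating out signs gives $j\hat R_j\le n\hat R_n$. Summing over $j$ gives $W_n\le(6+4\log n)\hat R_n$.

For $j\le n/2$, put $m=\lfloor n/j\rfloor\ge2n/(3j)$. Repeat any $j$ points $m$ times each, and add arbitrary points to reach size $n$. Integrate out the signs of the added points and the absolute values of the $j$ block sums of signs. Jensen's and Khintchine's inequalities give
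$$n\mathfrak R_n\ge\mathbb E|\varepsilon_1+\dots+\varepsilon_m|\;j\mathfrak R_j\ge\sqrt{m/2}\;j\mathfrak R_j.$$
Thus $\hat R_j\le\mathfrak R_j\le\sqrt{3n/j}\,\mathfrak R_n$. For $n\ge2$ we have $\sum_{j\le n/2}j^{-1/2}\le2\sqrt{n/2}-1$, so $W_n\le8\sqrt{3/2}\,\mathfrak R_n\le10\mathfrak R_n$. For $n=1$, simply $W_1=2\hat R_1$.

**Part (c).** Hoeffding's lemma gives $\rho\le\sqrt{r/(2n)}$. Since $\log(1+r)\le\sqrt r$, the last term in (b) is at most $2/\sqrt n$, both for $r\le1$ and for $r>1$. ∎

**Proof of Corollary 3.** Let $\mathcal Q=\{Q:\mathrm{KL}(Q\|P)\le r/n\}$. Its densities form a convex, closed, uniformly integrable subset of $L^1(P)$, which is therefore weakly compact. For bounded $g$, the standard entropy duality [AJ] states that $T_{r/n}(g)=\max_{Q\in\mathcal Q}Qg$.

Apply (3) to the rational convex combinations of $\mathcal F$, which have the same Rademacher complexity as $\mathcal F$. By continuity, with probability at least $1-e^{-r}$,
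$$\sup_{g\in\operatorname{conv}\mathcal F}\ \min_{Q\in\mathcal Q}(P_n-Q)g\le\epsilon_n.$$
Sion's minimax theorem gives one $Q$ that works for all $g$. The symmetry $f\mapsto1-f$ supplies the absolute values.

If $r<n\inf_{\Gamma^{\epsilon_n}}\mathrm{KL}(\cdot\|P)$, this event excludes $P_n\in\Gamma$. Letting $r$ increase to that value proves the last assertion. ∎

## 4. Proof of Theorem 2

**Part (a).** The upper bound is (3). For the lower bound, fix $x_1,\dots,x_n$, let $R$ be their empirical Rademacher complexity, and take $P=\frac1n\sum_i\delta_{x_i}$. Then
$$S:=\sup_f(P_n-P)f=\frac1n\sup_f\sum_i(M_i-1)f(x_i),$$
where the $M_i$ are multinomial counts. Replacing the sample size by a Poisson$(n)$ variable turns them into independent Poisson$(1)$ counts $N_i$, with $\mathbb E\sum_i|N_i-M_i|\le\sqrt n$.

Set $\varepsilon_i=-1$ if $N_i=0$ and $\varepsilon_i=1$ if $N_i\ge2$. On $\{N_i=1\}$, randomize independently so that $\varepsilon_i$ is uniform. Then $\mathbb E[N_i-1\mid\varepsilon_i]=(2/e)\varepsilon_i$, and Jensen's inequality gives
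$$\mathbb ES\ge(2/e)R-n^{-1/2}.$$

Let $\epsilon$ satisfy the condition defining $\mathcal E_n$. Taking $r=1$ shows that $S\le\epsilon+(2n)^{-1/2}$ with probability greater than $1/2$. Bounded differences give $\operatorname{Var}S\le1/(4n)$, and a mean and a median differ by at most the standard deviation. Hence $\mathbb ES\le\epsilon+2/\sqrt n$. Combine the two estimates and take the supremum over $x_1,\dots,x_n$.

**Part (b).** Put $d=2^J=\sqrt n$. For $1\le j\le J$, let $a_j=d2^{-j}$ and $t_j=d2^j\le n$. For a large prime $q$, let $P$ be uniform on $\mathbb F_q\times\prod_j\mathbb F_q^{a_j}$.

Let $p=(p_1,\dots,p_J)$, where $p_j$ ranges over the $a_j$-tuples of polynomials of degree less than $t_j$. Define
$$f_p(x,y_1,\dots,y_J)=\sum_{j=1}^J2^{-j}\,\mathbf 1\{y_l=p_l(x)\text{ for all }l\le j\}.$$
For $0\le j\le J$, this function takes the value $1-2^{-j}$ with probability at most $q^{-d(1-2^{-j})}$. With $\lambda=d\log q$, it follows that $Pe^{\lambda f_p}\le J+1$.

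Let $E$ be the event that the $x$-coordinates of the sample are distinct and some $f_p$ equals $1-2^{-J}$ on the whole sample. Given distinct $x$-coordinates, polynomial interpolation shows that $E$ has probability
$$\prod_jq^{-a_j(n-t_j)}=e^{-\lambda\beta},\qquad\beta=n(1-2^{-J})-Jd\ge0.$$
Set $r=\lambda\beta+\log3$. Then $\mathbb P(E)>2e^{-r}$ for large $q$. As $q\to\infty$,
$$T_{r/n}(f_p)\le\frac{r/n+\log(J+1)}\lambda=1-2^{-J}-\frac J{\sqrt n}+o(1).$$
Since $J>\frac12\log n$, the excess on $E$ is as claimed for large $q$.

On $E$, let $p$ fit the sample, and let $p'$ first differ from $p$ at index $j$. Then $p_j$ and $p_j'$ agree at fewer than $t_j$ sample points. On the sample, $f_{p'}$ is therefore a constant in $[0,1]$ plus a vector of $\ell_1$-norm at most $2^{1-j}t_j=2d$. Hence
$$n\hat R_n\le\mathbb E\Big|\sum_i\varepsilon_i\Big|+2d\le3\sqrt n.\qquad∎$$

## 5. Proof of Theorem 4

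By (4), with probability at least $1-\kappa\delta$, every edge satisfies $Z(f-ag)\le\tau_k(f-ag)$. Put $D(f)=(Z(f)-\tau_0(f))_+$. On this event,
$$Z(f)-\tau_0(f)\le c+a\big(Z(g)-\tau_0(g)\big)\le c+D(g).$$
Sublinearity and $\tau_k\ge\tau_0$ give $c\ge0$, so $D(f)\le D(g)+c$. Summing along the path proves (5).

We now estimate the costs. The set $B_k=\{z\in V^*:z\le\tau_k\}$ is compact and convex, with support function $\tau_k$. For $z\in B_k$, define the Lipschitz function $\phi_z(t)=z(h_t)-\tau_0(h_t)$. The minimax theorem gives
$$\begin{aligned}\omega_k(g,f)&=\min_{0\le a\le1}\max_{z\in B_k}\big[\phi_z(1)-a\phi_z(0)\big]=\max_{z\in B_k}\big[\phi_z(1)-\phi_z(0)_+\big]\\&\le\sup_{z\in B_k}\int_0^1\phi_z'(t)\,\mathbf 1\{\phi_z(t)>0\}\,dt.\end{aligned}$$
It suffices to bound $\phi_z'(t)$ at points where it exists and $\phi_z(t)>0$.

Suppose $z_t\in B_0$ satisfies $z_t(h_t)=\tau_0(h_t)$. The nonnegative function $s\mapsto\tau_0(h_s)-z_t(h_s)$ vanishes at $t$, so its derivative there is zero. Thus
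$$\phi_z'(t)=z(v)-z_t(v).\tag{6}$$

**Part (a).** Since $\phi_z(t)>0$, we have $h_t\ne0$. Take $z_t=uh_t/|h_t|$. Then $\langle z,z_t\rangle>u^2$, and so
$$|z-z_t|^2\le(u^2+2k)-2u^2+u^2=2k.$$
By (6), $\phi_z'(t)\le\sqrt{2k}\,|v|$.

**Part (b).** The entropy inequality gives $Q_tw\le T_{r/n}(w)$ for all $w\in V$, so $Q_t\in B_0$. The condition $\mathrm{KL}(Q_t\|P)=r/n$ reads
$$\lambda_tQ_th_t=r/n+\Lambda(\lambda_th_t).$$
The right side is at least $\lambda_tT_{r/n}(h_t)$. Hence $Q_th_t=T_{r/n}(h_t)$, and we may take $z_t=Q_t$.

For every $\mu>0$, the conditions $z\in B_k$ and $\phi_z(t)>0$ give, respectively,
$$z(\lambda_th_t+\mu v)\le\frac{r+k}n+\Lambda(\lambda_th_t+\mu v),\qquad z(\lambda_th_t)>\frac rn+\Lambda(\lambda_th_t).$$
Subtracting gives $\mu z(v)\le k/n+\log Q_te^{\mu v}$. Optimize over $\mu$ and use (6). ∎

The last step is a form of Csiszár's Pythagorean inequality [Cs]. Chaining only near the exceedance level has Gaussian precedents, such as [S].

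## 6. Proof of Theorem 5 and Corollary 6

We use the majorizing measure theorem [T2] in the following form. For finite $S\subset\mathbb R^d$, put $w(S)=\mathbb E\max_{f\in S}\langle f,G\rangle$. There are sets $S_l\subset S$, equal to $S$ for large $l$, such that
$$|S_l|\le2^{2^l},\qquad\max_{f\in S}\sum_{l\ge0}2^{l/2}\operatorname{dist}(f,S_l)\le Cw(S).\tag{7}$$

We also use two elementary facts:

* For $x\ge0$, we have $x\le-(\log\Psi)'(x)\le x+1$. In particular, $\Psi(\sqrt{x^2+2k})\le e^{-k}\Psi(x)$.
* By the Gaussian Poincaré inequality, the mean and median of an $\alpha$-Lipschitz function of $G$ differ by at most $\alpha$.

Testing a single $f$ shows that $b(f)\ge u$. Let $j(f)$ be the least integer $j\ge0$ with $b(f)\le u+2^j/u$. Then
$$2^{j(f)}/u\le2(b(f)-u)+1/u.\tag{8}$$
Fix $j$, and put $\mathcal F_j=\{f:j(f)=j\}$, $K=2^j$, $\eta=K/u$ and $\beta=u+\eta$. By hypothesis,
$$\mathbb P\Big(\max_{f\in\mathcal F_j}\langle f,G\rangle>\beta\Big)\le\Psi(u).\tag{9}$$

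**Claim.** The set $\mathcal F_j$ is covered by at most $e^{3K}$ subsets $S$ with $w(S)\le C\eta$.

This split into a covering number and a local width parallels Mourtada's analysis of the Wills functional [M].

If $K>u^2/36$, then (9) gives $w(\mathcal F_j)\le\beta+1\le73\eta$, and one set suffices. Assume therefore that $K\le u^2/36$. Then $u\ge6$ and $\alpha:=6\sqrt K/u\le\min\{1,6\eta\}$.

*The number of sets.* Take a maximal $\alpha$-separated subset of $\mathcal F_j$, of size $N$. Two distinct members $f,g$ satisfy $|f+g|^2\le4-\alpha^2$, so
$$\mathbb P\big(\langle f,G\rangle>\beta,\ \langle g,G\rangle>\beta\big)\le\Psi\big(\beta\sqrt{1+\alpha^2/4}\big)\le e^{-4K}\Psi(\beta).$$
The second moment method and (9) give
$$\frac{\Psi(\beta)}{1/N+e^{-4K}}\le\Psi(u)\le e^{\eta(\beta+1)}\Psi(\beta)\le e^{2K}\Psi(\beta).$$
Hence $1/N\ge e^{-2K}-e^{-4K}\ge e^{-3K}$.

*Their widths.* For each point $g$ of the separated set, let $S=\{f\in\mathcal F_j:|f-g|\le\alpha\}$. These sets cover $\mathcal F_j$. Write $G=\xi g+G'$ with $G'\perp g$, and put $M=\max_{f\in S}\langle f,G'\rangle$. Then $M$ is $\alpha$-Lipschitz and independent of $\xi$.

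On the event $\{\xi\ge u-1/u\}$, every $f\in S$ satisfies
$$\xi\langle f,g\rangle\ge(u-1/u)(1-\alpha^2/2)\ge u-19\eta.$$
This event has probability at least $e^{1-1/u^2}\Psi(u)>2\Psi(u)$. Independence and (9) now force $\mathbb P(M>20\eta)<1/2$. Therefore
$$w(S)=\mathbb E\max_{f\in S}\langle f-g,G\rangle\le\mathbb EM+\alpha^2/2\le20\eta+\alpha+\alpha^2/2\le29\eta.$$
This proves the claim.

*The code.* Assign each $f\in\mathcal F_j$ to one covering set $S$, and let $\pi_lf$ be its nearest point in $S_l$. Use the finite path
$$0\to\pi_jf\to\pi_{j+1}f\to\dots\to f.$$
Give each edge ending at level $l$ the length $7\cdot2^l$ and the optimal damping factor.

Only indices $j\le l$ contribute edges at level $l$. Their number is therefore at most $(l+1)e^{3\cdot2^l}2^{2^{l+1}}\le(l+1)e^{5\cdot2^l}$. The mass is at most $\sum_{l\ge0}(l+1)e^{-2^{l+1}}<1$.

The first edge costs $\sqrt{u^2+14K}-u\le7\eta$. By Theorem 4(a) and (7), the remaining edges cost at most
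$$\sum_{l>j}\sqrt{14\cdot2^l}\,|\pi_lf-\pi_{l-1}f|\le Cw(S)\le C\eta.$$
Inequality (8) completes the proof. ∎

**Proof of Corollary 6.** The case $f=0$ is trivial. Let $u=\max\{1,\sqrt{2r}\}$. Gaussian isoperimetry says that the $u$-neighborhood of a set of measure at least $1/2$ has measure at least $1-\Psi(u)$. Hence $\langle f,G\rangle\le u|f|+b(f)$ for all $f$, with probability at least $1-\Psi(u)$.

Apply Theorem 5 to the directions $f/|f|$, keeping the smallest threshold when directions coincide. This gives a code of mass at most $1$ with path costs at most $C(b(f)/|f|+1)$. Apply Theorem 4 to $Y$ with this code and $\delta=e^{-u^2/2}\le e^{-r}$. Finally, multiply by $|f|$ and use $u\le\sqrt{2r}+1$. ∎

## 7. The improvement over (1) is unbounded

Both examples allow every choice of $A$ and $k$ in (1).

**Distribution functions.** Let $P$ be uniform on $[0,1]$, and let $f_t=\mathbf 1_{[0,t)}-t$ for $t\in\{0,1/N,\dots,1/2\}$, with $N$ even. The reflection principle gives $\mathfrak R_n\le n^{-1/2}$ for the indicators. So (3) gives
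$$P_nf_t\le T_{r/n}(f_t)+12/\sqrt n\quad\text{for all }t.$$
We show that, for fixed $n$ and $r\ge3$ and large $N$, the right side of (1) at $f_{1/2}$ is at least the trivial bound $1/2$.

If $k\ge n$, Chernoff's bound forces $T_{(r+k)/n}(f_{1/2})\ge1/2$, because $P_nf_{1/2}=1/2$ with probability $2^{-n}$.

Let $k<n$. Then $A$ is constant on some set $S$ of at least $e^{-n}N/2$ functions. If $s\ge n$ and $\zeta=|t-t'|>e^{-s}$, Chernoff's bound forces
$$\bar T_{s/n}(f_t-f_{t'})\ge1/(2n).$$
Indeed, if $n\zeta\le1/2$, the interval between $t$ and $t'$ is hit with probability at least $\zeta$. Otherwise, it is missed with probability at least $2^{-n}$. In either case, a deviation of at least $1/(2n)$ in one direction has probability greater than $e^{-s}$.

An open $\bar T_{s/n}$-ball of radius $1/(4n)$ therefore contains at most $Ne^{-s}+1$ of the functions $f-A[f]$, $f\in S$. Since $s_\ell\ge3\cdot2^\ell$, the balls centered at $\mathcal A_\ell$ cover at most half of these functions whenever $n+3\le2^\ell\le\frac12\log_2N$ and $N$ is large. Averaging over $S$, each such level $\ell\ge\ell_0$ contributes at least $1/(8n)$ to $\gamma(\mathcal A)$. Thus $\gamma(\mathcal A)\to\infty$ as $N\to\infty$, uniformly in $A$.

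**A Gaussian class.** Let $n=1$, let $X_1$ be a standard Gaussian vector, and put $K=\lfloor r^{2/3}\rfloor$ for large $r$. With orthonormal vectors $e_i$, take the linear functionals
$$\mathcal F=\{0\}\cup\{e_0+K^{-1/2}e_i:1\le i\le\lceil e^K\rceil\}.$$
A constant function $b$ satisfies the hypothesis of Corollary 6, so the remainder in that corollary is $O(1)$.

If $k\ge K$, the first term of (1) exceeds $T_r(f)$ by at least $\sqrt{2(r+K)}-\sqrt{2r}$ for $f\ne0$. If $k<K$, two nonzero functions have the same image under $A$. One of them satisfies $|f-A[f]|\ge(2K)^{-1/2}$, so the last term of (1) is at least $\sqrt{2r/K}$. In both cases, (1) exceeds $T_r(f)$ by at least a constant multiple of $r^{1/6}$ for some $f$.
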